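\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact limits on the Casimir force between gold surfaces from optical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir force between gold surfaces is calculated from optical data that
have errors and cover a limited band. We determine the exact range of the force
compatible with such data, using no model extrapolation. Among all causal,
passive dielectric functions that stay within given convex error regions, one is
the largest and one is the smallest at every imaginary frequency. These two give
sharp limits at all separations and temperatures. An explicit enclosure shows
that, in the geometry of the atomic force microscope experiment, the unmeasured
spectrum of a normal conductor below $0.042$ eV leaves less than $2.1$ pN
undetermined at $63$ nm and room temperature. We also find the sharp rates at
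which the range shrinks with the relative error $\delta$ of the data. At zero
temperature the rate is only $1/\ln^2\delta$, with an explicit coefficient.
\end{abstract}
\maketitle

The Casimir attraction \cite{Casimir} between gold-coated bodies has been
measured with errors near one percent \cite{HCM,RMP}. For a perfectly conducting
sphere of radius $R$ at a distance $a\ll R$ from a plate, the proximity force
theorem (PFT) gives $F_c^0=\pi^3\hbar cR/360a^3$. Below $100$ nm gold produces
only about half of this force, so the comparison with experiment rests on the
Lifshitz theory \cite{Lif} and on the dielectric function $\varepsilon(i\xi)$ at
imaginary frequencies. The usual way to obtain this function is to extend the
optical data to low frequencies with the Drude model and to apply the dispersion
relation \cite{LR}.

Svetovoy and Lokhanin \cite{SL} examined this step for the atomic force
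microscope experiment \cite{HCM}, where the force at $a=63$ nm was $491$ pN with
an error of $3.5$ pN. Three sets of handbook data gave forces from $459$ to
$477$ pN, and the result for a nearly perfect crystal was proposed as an upper
limit. That limit presupposes the Drude extrapolation. Later work showed that the
force varies between samples by $5\%$ or more, so the films themselves must be
measured \cite{PLS,SZPH}. Bimonte \cite{B1} introduced analytic window functions
that suppress the unmeasured frequencies. The first windows amplified the errors
of the data \cite{GKM}, and better ones were then found and tested numerically
\cite{B2}. They give good estimates, but do not say which forces the data allow.

Rigorous bounds exist for neighbouring problems. Finitely many exact real data
lead to the Markov--Krein and Pad\'e bounds, which have been applied to van der
Waals coefficients \cite{KN,LK}. There are dispersion inequalities for a finite
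band \cite{MEM} and power-law estimates for extrapolation to a single frequency
\cite{GH}. Convex optimization over passive functions \cite{Iva} can bound one
linear functional of a spectrum at a time \cite{Abb}. The force, however, is a
nonlinear functional of $\varepsilon(i\xi)$ at infinitely many frequencies, and
the data are complex and inexact. Here we find its exact range, enclose this
range by explicit integrals, and determine how fast it shrinks as the data
improve.

Put $\chi=\varepsilon-1$. The Lifshitz force between the sphere and the plate,
in the approximation used in \cite{SL}, is
\begin{equation}
F=k_BTR\,{\sum_{n\ge0}}'f\bigl(\xi_n,\chi(i\xi_n)\bigr),\qquad f=f_1+f_2,\qquad
f_j=-\int_{\xi/c}^\infty q\,dq\,\ln\left(1-r_j^2e^{-2qa}\right),
\label{F}
\end{equation}
where $\xi_n=2\pi nk_BT/\hbar$ and
\[
r_j=\frac{1-z_j}{1+z_j},\qquad z_1=\frac qk,\qquad z_2=\frac{k}{\varepsilon q},
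\qquad k=\sqrt{q^2+\kappa^2},\qquad \kappa^2=\frac{\xi^2\chi}{c^2}.
\]
At $T=0$ one replaces $k_BT\sum'$ by $(\hbar/2\pi)\int d\xi$. The term $n=0$ has
weight $1/2$ and is understood as the limit $\xi\to0$. For every conductor of
finite nonzero resistivity it equals $k_BTR\zeta(3)/8a^2$ \cite{BS}. Twice this
value was used in \cite{SL}. Such a change shifts both of our limits for
conductors by the same amount.

We need the dependence of $f$ on $\chi$. The quantities
$\nu_j=-\partial\ln z_j/\partial\ln\chi$ are $\nu_1=\kappa^2/2k^2$ and
$\nu_2=\chi/\varepsilon-\nu_1$. Since $q\ge\xi/c$, we have $z_j\le1$ and
$\nu_1\le\chi/2\varepsilon$, so both $\nu_j$ are nonnegative. Differentiation
gives
\begin{equation}
\chi\frac{\partial f_j}{\partial\chi}
=\int_{\xi/c}^\infty q\,dq\,\frac{\nu_j\,r_j(1-r_j^2)}{e^{2qa}-r_j^2}.
\label{der}
\end{equation}
Using $r(1-r^2)\le2/3\sqrt3$ and $\nu_1+\nu_2=\chi/\varepsilon$, we obtain
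\begin{equation}
0\le\varepsilon\frac{\partial f}{\partial\chi}\le\frac{2J(\xi)}{3\sqrt3},\qquad
0\le f\le2J(\xi),\qquad J(\xi)=\int_{\xi/c}^\infty\frac{q\,dq}{e^{2qa}-1}.
\label{mono}
\end{equation}
At low frequencies more is true. For $j=1$ the fraction in (\ref{der}) is at most
$\nu_1r_1=(1-z_1)^2/2$, which is integrated by setting $q=\kappa\sinh y$. For
$j=2$ the numerator is at most $4z_2\le4(q+\kappa)/\chi q$. Hence
\begin{equation}
\chi\frac{\partial f_1}{\partial\chi}\le A_1\xi^2\chi,\qquad
\chi\frac{\partial f_2}{\partial\chi}\le\frac{A_2}{\chi}+\frac{2\xi\ell}{ac\sqrt\chi},
\qquad A_1=\frac{2\ln2-1}{4c^2},\qquad A_2=\frac{\pi^2}{6a^2},
\label{low}
\end{equation}
with $\ell=-\ln(1-e^{-2\xi a/c})$. The coefficient $A_1$ is known from the
low-temperature expansion \cite{HBEA}. Let $\xi\to0$ with $Y=\xi\chi$ in a compact
subset of $(0,\infty)$. Then the term with $\ell$ is negligible and both bounds
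become exact. For $j=1$ this follows by dominated convergence in the variable
$q/\kappa$, and for $j=2$ by Fatou's lemma. Thus, uniformly in such $Y$,
\begin{equation}
\partial f/\partial Y=\xi\left[A_1+A_2/Y^2+o(1)\right].
\label{asy}
\end{equation}

We now specify what is known about the material. Causality and passivity are
expressed by the dispersion relation
\begin{equation}
\chi(\omega)=\int_{[0,\infty)}\frac{d\mu(t)}{t-\omega^2},\qquad d\mu\ge0.
\label{disp}
\end{equation}
Where the absorption is a function, $d\mu=\varepsilon''(\sqrt t)\,dt/\pi$. A point
mass at $t=0$ is the double pole of the plasma model. The available information
has three parts.

(a) The electron density bounds the total oscillator strength:
$\int d\mu\le\Omega^2$.

(b) On an open set $B$ of measured frequencies the absorption is a function, and
$\chi(\omega)\in K(\omega)$ almost everywhere. The error regions $K(\omega)$ are
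closed convex sets in the complex plane, uniformly bounded on compact parts of
$B$. They may be rectangles, discs or ellipses, and may vary with frequency in any
way.

(c) If the resistivity $\rho$ has been measured, then
$\sigma=1/\varepsilon_0\rho=\lim_{\xi\to0}\xi\chi(i\xi)$ lies in a given interval
$[\sigma_1,\sigma_2]\subset(0,\infty)$.

Condition (c) is optional. Let $\mathcal P$ be the convex set of functions
(\ref{disp}) that meet the conditions imposed, and suppose that it is not empty.
Let $\overline{\mathcal P}$ be its closure under pointwise convergence on the
imaginary axis. By (a) and Helly's theorem, $\overline{\mathcal P}$ is compact and
its members have the form (\ref{disp}) and obey (a). They also obey (b). Indeed,
on a compact interval in $B$ the boundary values of a convergent sequence are
uniformly bounded and converge as distributions, hence weakly in $L^2$. The $L^2$
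functions with values in $K(\omega)$ form a closed convex set, which is weakly
closed. So only (c) can be lost in a limit.

Our main result is the following. \emph{There are unique functions
$\chi_-,\chi_+\in\overline{\mathcal P}$ such that every other
$\chi\in\overline{\mathcal P}$ satisfies}
\begin{equation}
\chi_-(i\xi)<\chi(i\xi)<\chi_+(i\xi)\qquad\text{for all }\xi>0.
\label{main}
\end{equation}
\emph{At every separation and every temperature in (\ref{F}),}
\begin{equation}
\inf_{\mathcal P}F=F[\chi_-],\qquad\sup_{\mathcal P}F=F[\chi_+].
\label{range}
\end{equation}
When (c) is imposed, the term $n=0$ in $F[\chi_\pm]$ is kept at the value common
to all conductors. One might expect that different spectra maximize
$\varepsilon(i\xi)$ at different $\xi$, so that their envelope overestimates the
force. According to (\ref{main}), this never happens.

The proof rests on a way of splicing two media. Suppose that
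$\chi_1(i\eta)=\chi_2(i\eta)$ for some $\eta>0$, and put
\begin{equation}
\chi_3(\omega)=\frac{\eta^2\chi_1(\omega)+\omega^2\chi_2(\omega)}{\eta^2+\omega^2}.
\label{splice}
\end{equation}
Subtracting from $\chi_1-\chi_2$ its zero value at $i\eta$, we find
\[
\frac{\chi_1(\omega)-\chi_2(\omega)}{\eta^2+\omega^2}
=\int\frac{d\mu_1-d\mu_2}{(t+\eta^2)(t-\omega^2)} .
\]
Therefore $\chi_3$ has the form (\ref{disp}), with
\[
d\mu_3=\frac{\eta^2d\mu_1+t\,d\mu_2}{\eta^2+t}\ge0,\qquad
\int d\mu_3=\int d\mu_2+\eta^2\left[\chi_1(i\eta)-\chi_2(i\eta)\right]=\int d\mu_2 .
\]
At each real frequency $\chi_3$ lies on the segment joining $\chi_1$ and $\chi_2$,
so it stays in $K(\omega)$. Its resistivity is that of $\chi_1$. Thus $\mathcal P$
is closed under splicing.

The same holds for $\overline{\mathcal P}$. Take sequences in $\mathcal P$ that
tend to $\chi_1$ and $\chi_2$. If all members of $\mathcal P$ agree at $i\eta$,
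splice these sequences term by term. Otherwise fix two members with different
values at $i\eta$. Admixing one to each sequence, with weights tending to zero,
makes the values at $i\eta$ equal. In both cases the splices converge to
(\ref{splice}).

Now fix any $\xi_*>0$, and let $\chi_+$ maximize $\chi(i\xi_*)$ on the compact set
$\overline{\mathcal P}$. Call $d(\xi)=\chi_+(i\xi)-\chi(i\xi)$, with
$\chi\in\overline{\mathcal P}$, a deficit. Every deficit is analytic for $\xi>0$
and obeys $d(\xi_*)\ge0$. If $d(\eta)=0$, we can splice $\chi$ and $\chi_+$ in
either order. This shows that
\begin{equation}
\frac{\xi^2\,d(\xi)}{\xi^2-\eta^2}\qquad\text{and}\qquad
-\frac{\eta^2\,d(\xi)}{\xi^2-\eta^2}
\label{two}
\end{equation}
are deficits as well. They have opposite signs, so both must vanish at $\xi_*$.
Suppose that a deficit $d\not\equiv0$ had a zero of order $m$ at $\xi_*$. Applying
(\ref{two}) $m$ times with $\eta=\xi_*$ would give a pair that does not vanish
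there, which is impossible. Hence $d(\xi_*)>0$. A zero at any $\eta\ne\xi_*$ would
then also give a pair that does not vanish at $\xi_*$. So $d>0$ everywhere. The
argument for $\chi_-$ is the same, and (\ref{main}) follows.

By (\ref{mono}) the force increases with $\chi(i\xi)$, so it lies between
$F[\chi_-]$ and $F[\chi_+]$. Without (c) these values are attained in
$\mathcal P$. With (c) they are approached along sequences tending to $\chi_\pm$,
by dominated convergence with $f\le2J$. This proves (\ref{range}). The same two
media give the exact range of the pressure between parallel plates, whose
integrand also increases with $r_j$. Moreover, by compactness and uniqueness, any
sequence in $\mathcal P$ that drives $\chi(i\xi_*)$ to its supremum converges to
$\chi_+$, and likewise for $\chi_-$. The nonlinear problem for all $a$ and $T$ is
thus reduced to two convex problems, each with a single linear objective.

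Two ideas in this proof have precedents. Cancelling a zero against the pole of a
multiplier that is real on the boundary is familiar from extremal problems in
$H^1$ \cite{dLR}. Analytic functions with boundary values in convex sets occur in
the theory of polynomial hulls \cite{AW}. For smooth compact sets given on the
whole boundary, the foliation of the boundary of the hull by analytic graphs
\cite{For} is a close relative of (\ref{main}). In our problem the sets need not
be smooth, nothing bounds $\chi$ pointwise outside $B$, and conditions (a) and (c)
are present.

The functions $\chi_\pm$ can be enclosed without solving any optimization problem.
Let $B=(\omega_0,\infty)$, choose $\omega_0<\alpha<\beta$, and put
$Q(t)=|(t-\alpha^2)(t-\beta^2)|^{1/2}$. Let $u(\omega)$ equal $-\varepsilon''$ on
$(\omega_0,\alpha)$, $1-\varepsilon'$ on $(\alpha,\beta)$, and $\varepsilon''$
above $\beta$. The integral
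\begin{equation}
X_b(\xi)=\frac2\pi\,\frac{Q(-\xi^2)}{\xi^2+b^2}\int_{\omega_0}^\infty
\frac{(\omega^2-b^2)\,u(\omega)\,\omega\,d\omega}{Q(\omega^2)\,(\omega^2+\xi^2)}
\label{X}
\end{equation}
contains only measured quantities. Following the window method \cite{B1,B2}, apply
Cauchy's formula in $t=\omega^2$ to
$\chi\,(t-b^2)/\sqrt{(t-\alpha^2)(t-\beta^2)}$. On the upper side of the real axis
the root equals $-Q$, $iQ$ and $Q$ on the three successive intervals. The
singularities at $\alpha$ and $\beta$ are integrable because $\chi$ is bounded
there. The result is
\begin{equation}
\chi(i\xi)=X_b(\xi)+\frac{Q(-\xi^2)}{\xi^2+b^2}\int_{[0,\omega_0^2]}
\frac{(b^2-t)\,d\mu(t)}{Q(t)\,(t+\xi^2)} .
\label{id}
\end{equation}
The unknown term is nonnegative for $b=\omega_0$ and nonpositive for $b=0$.
Therefore
\begin{equation}
X_{\omega_0}(\xi)\le\chi(i\xi)\le X_0(\xi).
\label{encl}
\end{equation}
Both kernels in (\ref{X}) are positive. Inserting the smallest $u$ allowed by
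$K(\omega)$ on the left, and the largest on the right, gives bounds on $\chi_-$
and $\chi_+$.

The part of the width that is due to the missing spectrum can be bounded for all
materials at once. Subtract the two identities (\ref{id}) and use
$\chi(i\xi)\ge\mu([0,\omega_0^2])/(\xi^2+\omega_0^2)$. This gives
\[
X_0-X_{\omega_0}=\frac{\omega_0^2\,Q(-\xi^2)}{\xi^2(\xi^2+\omega_0^2)}
\int_{[0,\omega_0^2]}\frac{d\mu}{Q}\le\theta(\xi)\,\chi(i\xi),\qquad
\theta(\xi)=\frac{\omega_0^2\,Q(-\xi^2)}{\xi^2\,Q(\omega_0^2)} .
\]
For $\theta<1$ it follows from (\ref{encl}) that
$(1+X_0)/(1+X_{\omega_0})\le1/(1-\theta)$. For a conductor, (\ref{mono}) then
yields
\begin{equation}
F[X_0]-F[X_{\omega_0}]\le\frac{2k_BTR}{3\sqrt3}\sum_{n\ge1}J(\xi_n)
\ln\frac1{1-\theta(\xi_n)} .
\label{gap}
\end{equation}

Take $\hbar\omega_0=0.042$ eV, a cutoff already reached by ellipsometry on gold
films \cite{SZPH,B2}, with $\hbar\alpha=1$ eV, $\hbar\beta=2$ eV and $T=300$ K.
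Then $\hbar\xi_1=0.1624$ eV. Since
$Q(-\xi^2)/Q(0)\le1+\xi^2(\alpha^{-2}+\beta^{-2})/2$, the logarithm in (\ref{gap})
is below $0.070/n^2+0.0012$. We also have $J\le\zeta(2)/4a^2$ and
$\sum_{n\ge1}J(\xi_n)\le\xi_1^{-1}\int J\,d\xi=\zeta(3)c/4a^3\xi_1$. For
$R=95.65\ \mu$m and $a=63$ nm, as in \cite{HCM}, $k_BTR/4a^2=24.96$ pN and
$c/a\xi_1=19.3$. Hence
\begin{equation}
F[X_0]-F[X_{\omega_0}]\le0.385\cdot24.96\,
\left[0.070\,\zeta(2)^2+0.0012\cdot19.3\,\zeta(3)\right]\ \text{pN}<2.1\ \text{pN}.
\label{num}
\end{equation}
This is less than the experimental error, whatever the absorption below the cutoff
may be. In the ordinary dispersion relation the same region supplies more than
$15\%$ of the pressure at $100$ nm \cite{B2}. The errors of the measured data add
to (\ref{num}) through the linear integrals (\ref{X}).

We next ask how the exact width $\Delta F=F[\chi_+]-F[\chi_-]$ depends on those
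errors. Any rule that turns the data into a prediction has a worst-case error of
at least $\Delta F/2$, and the midpoint of the range achieves this value. Let
$B=(\omega_0,\omega_m)$ with $\omega_m\le\infty$. Let $K(\omega)$ be the disc
$|\chi-\chi_0|\le\delta|\chi_0|$ around a metal $\chi_0\in\mathcal P$. It is
convenient to use $Y(\omega)=-i\omega\chi(\omega)$, for which
$Y(i\xi)=\xi\chi(i\xi)$. By the Herglotz representation, (\ref{disp}) with finite
$\mu$ is equivalent to the following: $\operatorname{Re}Y\ge0$ in the upper
half-plane, $Y(i\xi)$ is real, and $\xi Y(i\xi)$ has a finite limit at infinity.
That limit is $\int d\mu$.

We assume that $Y_0$ is bounded and continuous up to the real axis. We also assume
that $\operatorname{Re}Y_0=\omega\operatorname{Im}\chi_0$ is positive, equals
$\sigma+O(\omega^2)$ at small $\omega$, and is $\asymp\omega^{-p}$ with $p>1$ at
large $\omega$. Here $\asymp$ means that the ratio stays between positive
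constants. A Drude term plus finitely many damped oscillators has these
properties. Define
\[
A=A_1\sigma+\frac{A_2}\sigma,\quad L=\ln\frac3\delta,\quad
\tau=\frac L\pi\left(\frac1{\omega_0}-\frac1{\omega_m}\right),\quad
h(\xi)=\frac2\pi\left(\arctan\frac\xi{\omega_0}-\arctan\frac\xi{\omega_m}\right).
\]
\emph{As $\delta\to0$ with all other parameters fixed,}
\begin{align}
\Delta F&=\frac{\pi\hbar RA}{16\,\tau^2}\,[1+o(1)]
&&\text{at $T=0$, with or without (c);}\label{L1}\\
\Delta F&=\frac{k_BTRA}{2\tau}\,[1+o(1)]
&&\text{at $T>0$, without (c);}\label{L2}\\
\Delta F&\asymp\delta^{\,h(\xi_1)}
&&\text{at $T>0$, with (c), $\omega_m=\infty$;}\label{L3}\\
\ln\Delta F&=-4\sqrt{\frac{a(\omega_m-\omega_0)L}{\pi c}}\,[1+o(1)]
&&\text{at $T>0$, with (c), $\omega_m<\infty$.}\label{L4}
\end{align}
In particular, no choice of window makes the guaranteed error proportional to
$\delta$.

To derive these laws we first bound $\chi_\pm$ from outside. Write
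$\langle g\rangle_\xi=(2/\pi)\int_0^\infty\xi g\,d\omega/(\omega^2+\xi^2)$ for the
Poisson average, so that $h$ is the average of the indicator of $B$. For
$\chi\in\overline{\mathcal P}$ the function $S=(Y-\sigma)/(Y+\sigma)$ is analytic
with $|S|\le1$. On $B$,
\[
|S-S_0|=\frac{2\sigma|Y-Y_0|}{|Y+\sigma|\,|Y_0+\sigma|}\le2\delta ,
\]
and elsewhere $|S-S_0|\le1+|S_0|$. The logarithm of the modulus of a bounded
analytic function is at most its Poisson average \cite{Gar}. Since $S_0(0)=0$, this
gives
\begin{equation}
|S(i\xi)-S_0(i\xi)|\le\lambda(\xi)\,\delta^{\,h(\xi)},\qquad\lambda\le2,\qquad
\lambda(+0)=1,
\label{up}
\end{equation}
where $\lambda$ does not depend on $\delta$.

For the opposite bound we construct two media. Put
$w=\min(1,\operatorname{Re}Y_0/\sigma)$. Let $E$ be the outer function \cite{Gar}
whose modulus is $w/(2-w)$ for $|\omega|\notin B$ and $\delta/3$ times this for
$|\omega|\in B$. Then
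\[
E(i\xi)=E_0(\xi)\,e^{-Lh(\xi)},\qquad
E_0(\xi)=\exp\left\langle\ln\frac w{2-w}\right\rangle_\xi .
\]
Our assumptions give $E_0\asymp\xi^{-p}$ at large $\xi$. At small $\xi$ they give
$E_0=1-2\tau_0\xi+o(\xi)$, where
$\tau_0=\pi^{-1}\int_0^\infty\ln[(2-w)/w]\,d\omega/\omega^2$ is finite. Define
\begin{equation}
\widetilde Y_\pm=Y_0-\sigma+\sigma\,\frac{1\pm E}{1\mp E}.
\label{trial}
\end{equation}
The real part of the fraction is a positive harmonic function. It is therefore no
smaller than the Poisson integral of its boundary values, which are at least
$(1-|E|)/(1+|E|)\ge1-w$. Since $\operatorname{Re}Y_0\ge\sigma w$, we have
$\operatorname{Re}\widetilde Y_\pm\ge0$. Because $\xi E(i\xi)\to0$, the oscillator
strength is that of $\chi_0$. On $B$, for $\delta\le1$,
\[
|\widetilde Y_\pm-Y_0|\le\frac{2\sigma|E|}{1-|E|}\le\delta\sigma w\le\delta|Y_0|.
\]
Thus (a) and (b) hold. Multiplying $E$ by $\omega/(\omega+i\eta)$ preserves all
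these estimates and makes the resistivity exactly that of $\chi_0$. Letting
$\eta\to0$ shows that both media (\ref{trial}) belong to $\overline{\mathcal P}$,
with or without (c).

Set $\xi=x/\tau$ with $x>0$ fixed. Both $\lambda\delta^h$ and $E(i\xi)$ tend to
$e^{-2x}$, while $S_0\to0$. The two bounds meet, and they identify the extremal
media:
\begin{equation}
Y_+(ix/\tau)\to\sigma\coth x,\qquad Y_-(ix/\tau)\to\sigma\tanh x .
\label{coth}
\end{equation}
Write $\Delta f(\xi)=f(\xi,\chi_+)-f(\xi,\chi_-)$. Integrating (\ref{asy}) between
these values gives
\begin{equation}
\tau\,\Delta f(x/\tau)\to Ax(\coth x-\tanh x)=\frac{2Ax}{\sinh2x}.
\label{lim}
\end{equation}

Frequencies above any fixed $\xi_c>0$ obey a simpler estimate, in which $C$
denotes constants independent of $\delta$ and $\xi$:
\begin{equation}
\Delta f(\xi)\le C\,\delta^{\,h(\xi)}J(\xi),\qquad\xi\ge\xi_c .
\label{tail}
\end{equation}
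Indeed, $S_0$ stays away from $1$. When $\delta^h$ is below a suitable constant,
(\ref{up}) gives $\chi_+-\chi_-\le C\delta^h$, and (\ref{mono}) applies. Otherwise
$f\le2J$ suffices. If $\omega_m=\infty$, then $h$ increases, and the sum or
integral of (\ref{tail}) is $O(\delta^{h(\xi_c)})$. If $\omega_m<\infty$, then at
large $\xi$
\[
-\ln(\delta^hJ)=\left[\frac{2(\omega_m-\omega_0)L}{\pi\xi}+\frac{2a\xi}c\right][1+o(1)].
\]
The minimum of the bracket lies at $\xi\propto\sqrt L$ and equals
$4\sqrt{a(\omega_m-\omega_0)L/\pi c}$. Bounded $\xi$ contribute only a power of
$\delta$. With (c) the term $n=0$ drops out of $\Delta F$, so the choice
$\xi_c=\xi_1$ proves the upper bounds in (\ref{L3}) and (\ref{L4}).

A single Matsubara term gives the matching lower bounds. By (\ref{trial}),
$\widetilde\chi_+-\chi_0\ge2\sigma E/\xi\ge C^{-1}\xi^{-p-1}\delta^h$ for
$\xi\ge\xi_1$. Between these two functions $\chi\asymp\xi^{-2}$. The interval
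$\xi/c<q<\xi/c+1/a$ in (\ref{der}) then gives
$\partial f/\partial\chi\ge C^{-1}\xi^{-1}e^{-2a\xi/c}$. Take $n=1$ for
(\ref{L3}), and the $\xi_n$ nearest to the minimum for (\ref{L4}).

For (\ref{L1}) we must justify integrating (\ref{lim}). The range $\xi\ge\xi_c$
contributes $o(\tau^{-2})$ by the estimates just given. Choose $\xi_c$ so small
that, below it, $|S_0|\le1/4$ and $\delta^h\le e^{-x}$ for small $\delta$. For
$2\le x\le\tau\xi_c$, (\ref{up}) keeps $Y_\pm$ in a fixed compact subset of
$(0,\infty)$ and gives $Y_+-Y_-\le Ce^{-x}$. By (\ref{asy}),
$\tau\Delta f\le Cxe^{-x}$ there. For $x\le2$, note from (\ref{disp}) that
$\xi^2\chi(i\xi)$ increases and $\chi(i\xi)$ decreases with $\xi$. Comparison with
$x=2$ gives $\xi^2\chi_+\le C/\tau$ and $1/\chi_-\le C/\tau$. Integrating the first
bound in (\ref{low}) from $\chi=0$, and the second to $\chi=\infty$, we find
\[
\Delta f\le A_1\xi^2\chi_++\frac{A_2}{\chi_-}+\frac{4\xi\ell}{ac\sqrt{\chi_-}}
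\le\frac C\tau .
\]
Dominated convergence now applies, and $\int_0^\infty2x\,dx/\sinh2x=\pi^2/8$ yields
(\ref{L1}).

In (\ref{L2}) the terms $n\ge1$ are $o(1/\tau)$, so only $n=0$ matters. By the same
monotonicity in $\xi$, for every fixed $x$ both $\tau\mu_+(\{0\})/\sigma$ and
$\sigma\tau/\chi_-(0)$ are at most $x\coth x+o(1)$. The media (\ref{trial}) give,
in the other direction,
\begin{equation}
\mu_+(\{0\})\ge\frac\sigma{\tau+\tau_0},\qquad\chi_-(0)\le\sigma\tau+O(1).
\label{pole}
\end{equation}
Letting $x\to0$ shows that $\mu_+(\{0\})\sim\sigma/\tau$ and
$\chi_-(0)\sim\sigma\tau$. For $\chi_+$ we therefore have $f_1\sim A_1\sigma/\tau$
and $f_2=\zeta(3)/4a^2$. For $\chi_-$ we have $f_1=0$ and
$f_2=\operatorname{Li}_3(r_2^2)/4a^2=\zeta(3)/4a^2-[A_2+o(1)]/\sigma\tau$. Hence
$\Delta f(0)\sim A/\tau$, which is (\ref{L2}).

For gold the logarithmic laws set in only when $\tau$ exceeds both $\tau_0$ and
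$\sigma a^2/c^2$, which requires impractically small errors. The first bound in
(\ref{pole}), however, holds for every $\delta\le1$. A Drude metal with plasma
frequency $\omega_p$ and relaxation frequency $\omega_\tau$ has
$\sigma=\omega_p^2/\omega_\tau$ and $\tau_0=\sqrt2/\omega_\tau$. Take
$\hbar\omega_\tau=0.035$ eV and the handbook cutoff $\hbar\omega_0=0.125$ eV. Then
a passive medium with a double pole of strength $0.52\,\omega_p^2$ reproduces the
Drude susceptibility to $1\%$ at all higher frequencies. At $\delta=10^{-6}$ a
strength of $0.36\,\omega_p^2$ is still allowed. Such optical data cannot exclude a
large plasma-like term at $n=0$. Once a finite resistivity fixes that term,
(\ref{L3}) applies. Its exponent at $300$ K is $0.58$ for the handbook cutoff and
$0.84$ for a cutoff of $0.042$ eV.

The limits also bear on the search for a Yukawa force considered in \cite{SL}. The
difference $F_{\rm exp}-F[\chi_+]$ is the least residual force that the optical
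data permit in (\ref{F}), and one medium gives it at all separations together. We
do not evaluate it for the experiment \cite{HCM}, because the optical constants of
those films were not measured.

The PFT is not needed for $\chi_\pm$ to bound the force. In the exact scattering
formula \cite{KK}, a frequency $\xi>0$ contributes $\ln\det(1-\mathcal TG_r)$ to
the energy. The operators act on the volume of the sphere. Here
$\mathcal T=(\chi^{-1}+G)^{-1}$, where $G=(1+c^2\xi^{-2}\nabla\times\nabla\times)^{-1}$
is the free Green operator, and $G-G_r\ge0$ is the same operator in the presence of
the plate. In a plane-wave expansion with unit normal $\mathbf n$ and parallel wave
vector $q_\parallel\mathbf e$, each wave contributes to $G_r$ a positive multiple
of $r_je^{-2qa}\mathbf v_j\mathbf v_j^\dagger$. The polarization vectors are
$\mathbf v_1=(\xi/c)\,\mathbf n\times\mathbf e$ and
$\mathbf v_2=q\mathbf e+iq_\parallel\mathbf n$. Thus $G_r=V^\dagger D^2V$, where $D$
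is diagonal with entries $r_j^{1/2}e^{-qa}$, and $V$ depends neither on $a$ nor on
the materials.

Put $N=DV\mathcal TV^\dagger D$. Since $0\le G_r\le G\le1$, we have $0\le N<1$.
Differentiating $\ln\det(1-N)$ in $a$ gives the attraction
$2\operatorname{tr}(qH)$, where $H=N(1-N)^{-1}\ge0$. Raising $\chi$ in the sphere
gives $dN\ge0$, and so $dH=(1+H)\,dN\,(1+H)\ge0$. Raising it in the plate gives
$dN=gN+Ng$ with the diagonal $g=d\ln D\ge0$, and so
\[
\operatorname{tr}(q\,dH)=2\operatorname{tr}(qgH)+2\operatorname{tr}(qHgH)\ge0 .
\]
The exact force is therefore monotone in $\chi(i\xi)$, and it too lies between its
values for $\chi_-$ and $\chi_+$.

Some restrictions remain. We treat smooth, thick, nonmagnetic coatings with a
local, isotropic dielectric function. Condition (b) excludes unresolved lines
between the measured points. It also constrains each frequency separately, and
(\ref{main}) is not claimed for a global least-squares constraint. The numbers
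above are evaluations of closed formulas. We have not computed $\chi_\pm$ for a
measured film.

In conclusion, the upper limit of \cite{SL} can be replaced by upper and lower
limits that use no extrapolation and cannot be improved with the given data. Two
media give these limits at all separations. The explicit enclosure (\ref{encl})
brings the effect of the unmeasured far infrared below the error of the atomic
force microscope experiment, and (\ref{L1})--(\ref{L4}) give the best precision
that any treatment of such optical data can guarantee as their errors decrease.

\end{document}
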